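\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{IntroA}{Theorem \ref{MainThm}}
\newtheorem*{IntroB}{Theorem \ref{MassThm}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\sG}{\mathsf G}
\newcommand{\sSp}{\mathsf{Sp}}
\newcommand{\sSO}{\mathsf{SO}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Vv}{\mathcal V}
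\newcommand{\p}{\partial}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Maximal representations, calibrations and quasicircles]{Maximal $\sSp(4,\R)$ representations, calibrations and minimal discs spanning quasicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A maximal representation of a closed surface group into $\sSp(4,\R)$, or into $\sSO_0(2,n+1)$, is known to have a unique equivariant minimal surface in the symmetric space. We strengthen this theorem in two ways. First, no group action is needed: every quasicircle in the Einstein universe is spanned by exactly one quasi-isometric minimal disc. This gives uniqueness for hyperbolic surfaces of arbitrary topological type. Second, the minimal surface is calibrated. For a closed surface group it is therefore the unique mass minimizer in its real homology class, among competitors of every genus, and it satisfies a quadratic stability inequality with a universal constant.
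\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minimal surfaces give a way of attaching a conformal structure to a surface group representation without making choices. Let $S$ be a closed oriented surface of genus $g\geq2$, and let $\rho$ be a maximal or Hitchin representation of $\pi_1(S)$. Labourie \cite{Lab08} showed that, for some conformal structure on $S$, the $\rho$-equivariant harmonic map to the symmetric space is a branched minimal immersion. He proved that this conformal structure is unique for Hitchin representations in rank two \cite{Lab17}. Collier \cite{Col} proved uniqueness on the $2g-3$ Gothen components of maximal $\sSp(4,\R)$ representations.

Collier's theorem has since been extended to all maximal $\mathsf{PSp}(4,\R)$ representations by Alessandrini and Collier \cite{AC}, and to maximal representations into every Hermitian group of rank two by Collier, Tholozan and Toulisse \cite{CTT}. The rank cannot be raised: there are counterexamples in rank three due to Markovi\'c \cite{Mar22} and to Sagman and Smillie \cite{SS}. Infinitesimal rigidity persists for cyclic surfaces in higher rank; see \cite{Lab17,Nie,CTW,LZ}.

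In these uniqueness theorems the surface is closed, and it is compared only with surfaces of the same genus. Both hypotheses enter through one degree computation, which shows that a component of the Higgs field is everywhere nondegenerate. In this paper we remove the first hypothesis for minimal surfaces, and the second for area minimizing surfaces.

We work with $\sG=\sSO_0(2,n+1)$, $n\geq2$, and its symmetric space $X$. For $n=2$ we have $\sG\cong\mathsf{PSp}(4,\R)$ and $X=\sSp(4,\R)/\mathsf U(2)$. The Shilov boundary of $X$ is the Einstein universe $\Ein$. Labourie and Toulisse \cite{LT} introduced a class of loops in $\Ein$ called \emph{quasicircles}. It contains the limit curves of all maximal representations, and all $C^1$ spacelike positive loops. Three distinct points of a quasicircle $\Lambda$ have a center in $X$. We say that a map to $X$ \emph{spans} $\Lambda$ if its image stays within bounded distance of the set of these centers (Definition \ref{SpanDef}).

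\begin{IntroA}
Let $\Lambda\subset\Ein$ be a quasicircle. Up to isometries of $\HH^2$, there is exactly one weakly conformal harmonic quasi-isometric embedding $h:\HH^2\to X$ which spans $\Lambda$. It is a bi-Lipschitz minimal embedding, namely the Gauss map of the complete maximal surface in $\HH^{2,n}$ bounded by $\Lambda$.
\end{IntroA}

Consequently, let $S$ be any complete oriented hyperbolic surface, possibly of infinite type, and let $\rho:\pi_1(S)\to\sG$ admit an equivariant quasi-isometric embedding which spans a quasicircle. Then the associated harmonic map is minimal for exactly one point of the Teichm\"uller space of $S$ (Corollary \ref{TeichCor}). For closed $S$ we recover the uniqueness theorems of \cite{Col,AC}, and that of \cite{CTT} for $\sG$.

\begin{Remark}
Existence and uniqueness of the \emph{maximal} surface in the pseudo-hyperbolic space $\HH^{2,n}$ is a theorem of Labourie, Toulisse and Wolf \cite{LTW}, which extends work of Bonsante and Schlenker \cite{BS}. We use their theorem. The new assertion in Theorem \ref{MainThm} is that every such \emph{minimal} disc in the Riemannian space $X$ comes from a maximal surface.
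\end{Remark}

The second theorem allows competitors of arbitrary topology.

\begin{IntroB}
The Gauss image $f(\Sigma)\subset X$ of every complete maximal surface $\Sigma\subset\HH^{2,n}$ is calibrated. Moreover:
\begin{enumerate}
\item For each smooth compact domain $D\subset\Sigma$, the surface $f(D)$ is the unique compactly supported real current of least mass with its boundary.
\item Let $\rho:\pi_1(S)\to\sG$ be a maximal representation of a closed surface group, and let $S_\rho$ be its minimal surface in $M_\rho=\rho(\pi_1(S))\backslash X$. For every $k\in\R$, the current $kS_\rho$ is the unique compactly supported real cycle of least mass in its homology class.
\end{enumerate}
\end{IntroB}

The calibration is explicit. There is a natural retraction $\pi:X\to\Sigma$, and if $\omega$ is the K\"ahler form of $X$, the calibration is
\[\Omega=2\,\pi^*dA_\Sigma-\omega.\]
It also shows that the excess area of a competitor controls its $L^2$ distance from $S_\rho$, with a constant independent of $\rho$, $g$ and $n$. In addition, it identifies the energy minimizers for the representations $\rho\circ\phi_*$, where $\phi:S'\to S$ is a branched covering (Corollary \ref{EnergyCor}). These representations are not maximal when $\phi$ has branch points.

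\begin{Remark}
A natural common strengthening of the two theorems would be that $S_\rho$ is the only closed minimal surface in $M_\rho$, of any genus. We do not prove this. Our results do not exclude minimal surfaces which have extra handles and are not area minimizing.
\end{Remark}

To prove Theorem \ref{MainThm} we replace the degree computation by a gap. To a harmonic map $h:\HH^2\to X$ we attach a function $\kappa_h\geq0$ which measures the nondegeneracy of its Higgs field. A Bochner formula shows that $\inf\kappa_h$ is either $0$ or at least $1$. We join the conformal structure of a given minimal disc to that of the maximal surface by a path in universal Teichm\"uller space, and show that $\inf\kappa$ cannot jump along the path. This requires harmonic maps with uniform bounds. We obtain them from the criterion of Riestenberg and Smillie \cite{RS}, which we verify by a monotonicity formula for photons.

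The gap is an analogue of the lower bound on the holomorphic energy density in Wan's work \cite{Wan}. Continuity arguments in universal Teichm\"uller space were used by Markovi\'c \cite{Mar17} for the Schoen conjecture, and \cite{RS} builds on that paper and on \cite{BH}. The retraction $\pi$ comes from the graph property of spacelike surfaces used in \cite{CTT,LTW}. The monotonicity formula is in the spirit of the proofs of the Anosov property by Filip \cite{Fil} and by Bronstein and Davalo \cite{BD}.

\smallskip
\noindent\textbf{Organization of the paper.}
Section \ref{Background} collects the facts we need about $X$, maximal surfaces and harmonic maps. In Section \ref{HiggsSec} we prove the gap and a splitting property, and state Theorem \ref{MainThm} and its corollary. Section \ref{CalibSec} constructs the calibration. Section \ref{PhotonSec} studies photons along a maximal surface, and Section \ref{ProofSec} completes the proof of Theorem \ref{MainThm}.

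\section{Maximal surfaces and harmonic maps}\label{Background}

\subsection{The symmetric space}
Let $E$ be a real vector space with a symmetric form $\gen{\cdot,\cdot}$ of signature $(2,n+1)$, where $n\geq2$. The symmetric space $X$ of $\sG=\sSO_0(E)$ is the space of positive definite planes $P\subset E$. We orient these planes continuously, and $(e_1,e_2)$ always denotes an oriented orthonormal basis. On $P^\perp$ we use the Euclidean product $u\cdot v=-\gen{u,v}$. Together with the product on $P$, it defines a norm $|\cdot|_P$ on $E$.

We have $T_PX=\operatorname{Hom}(P,P^\perp)$. The identification $A\mapsto Ae_1+iAe_2$ with $P^\perp\otimes\C$ defines the metric and the complex structure of $X$. The K\"ahler form is
\[\omega(A,A')=Ae_1\cdot A'e_2-Ae_2\cdot A'e_1.\]
Given $P,P'\in X$, there are a basis $(e_1,e_2)$ of $P$, orthonormal vectors $m_1,m_2\in P^\perp$ and numbers $t_1\geq t_2\geq0$ such that
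\begin{equation}\label{SVD}
P'=\operatorname{span}\{\cosh t_j\,e_j+\sinh t_j\,m_j\}_{j=1,2},\qquad d(P,P')^2=t_1^2+t_2^2.
\end{equation}
So the orthogonal projection $P'\to P$ does not decrease lengths, and has determinant $\cosh t_1\cosh t_2$.

The Einstein universe $\Ein$ is the space of null lines in $E$. A \emph{photon} is an isotropic plane. A basis $(\xi,\xi')$ of a photon defines a skew form and a function on $X$:
\[Y(u,v)=\gen{\xi,u}\gen{\xi',v}-\gen{\xi,v}\gen{\xi',u},\qquad H_Y(P)=Y(e_1,e_2).\]
A photon meets $P^\perp$ trivially, so $H_Y$ does not vanish. We order the basis so that $H_Y>0$. Then $Y=\xi\wedge\xi'$ is determined by the photon up to a positive factor, and we denote the photon by $Y$ as well.

For each $P$ there are orthonormal $m_1,m_2\in P^\perp$ with
\begin{equation}\label{PhotonForm}
Y=H_Y(P)\,(e_1+m_1)\wedge(e_2+m_2).
\end{equation}
Therefore
\begin{equation}\label{PhotonBound}
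|Y(u,v)|\leq H_Y(P)\,|u|_P\,|v|_P\qquad\text{for }u,v\in P\cup P^\perp.
\end{equation}
In particular, $\log H_Y$ is $\sqrt2$-Lipschitz on $X$.

\begin{Lemma}\label{BusemannLemma}
For every Busemann function $b$ on $X$ there are a null vector $\xi\neq0$ and a number $a\in[1/\sqrt2,1]$ such that, for all $P,P'\in X$,
\[b(P')-b(P)\geq a\,\min_{Y\ni\xi}\,\log\frac{H_Y(P')}{H_Y(P)}.\]
\end{Lemma}

\begin{proof}
The ray which defines $b$ has the form \eqref{SVD} with $t_j=a_jt$, where $a_1\geq a_2\geq0$ and $a_1^2+a_2^2=1$. Put $\xi=e_1+m_1$ and $Y_0=\xi\wedge(e_2+m_2)$. Up to a constant,
\[b(P)=(a_1-a_2)\log|\xi|_P+a_2\log H_{Y_0}(P).\]
Indeed, the two sides agree on the maximal flat spanned by the maps $e_j\mapsto m_j$, and both are invariant under the unipotent radical of the stabilizer of the flag $\xi\in Y_0$.

For any $P$, choose the basis so that $\gen{\xi,e_2}=0$ and $\gen{\xi,e_1}>0$. Then
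\[H_{\xi\wedge\xi'}(P)=\tfrac1{\sqrt2}\,|\xi|_P\,\gen{\xi',e_2(P)}.\]
The vector $e_2(P)$ is a point of the hyperbolic space in $\xi^\perp/\xi\cong\R^{1,n}$, and $\log\gen{\xi',\cdot}$ is a Busemann function there. Take $\xi'$ to be the endpoint of a ray from $e_2(P)$ through $e_2(P')$. For $Y=\xi\wedge\xi'$ we get $H_Y(P')/H_Y(P)\leq|\xi|_{P'}/|\xi|_P$. The lemma follows with $a=a_1$.
\end{proof}

\subsection{Maximal surfaces and quasicircles}
Let $\HH^{2,n}=\{x\in E:\gen{x,x}=-1\}$. A connected immersed surface $\Sigma\subset\HH^{2,n}$ is \emph{maximal} if its induced metric is Riemannian and its second fundamental form $B$ is trace free. Its \emph{Gauss map} is
\[f:\Sigma\to X,\qquad f(x)=T_x\Sigma.\]
We orient $\Sigma$ by the orientation of these planes. We identify $\Sigma$ with $-\Sigma$, which has the same Gauss image.

Write $B_{ij}=B(e_i,e_j)$ and $s=|B_{11}|^2+|B_{12}|^2$. The Gauss equation says that the curvature of $\Sigma$ is $K=-1+s$. Since $df(w)e=\gen{w,e}x+B(w,e)$, for $w=w_1e_1+w_2e_2$ we have
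\begin{equation}\label{GaussDiff}
df(w)e_1+i\,df(w)e_2=(w_1+iw_2)\,x+(w_1-iw_2)(B_{11}+iB_{12}).
\end{equation}
Thus $f$ is a conformal immersion, and $|df(w)|^2=(1+s)|w|^2$.

\begin{Lemma}\label{RetractionLemma}
Let $\Sigma$ be a complete maximal surface. Then $\Sigma$ is an embedded disc, and for each $P\in X$ it meets $P^\perp$ in exactly one point $\pi(P)$. The map $\pi:X\to\Sigma$ is smooth and $1$-Lipschitz, and $\pi\circ f=\mathrm{id}$. With $x=\pi(P)$,
\begin{equation}\label{dpi}
\gen{d\pi(A),e_j}=x\cdot Ae_j\qquad(A\in T_PX,\ j=1,2).
\end{equation}
\end{Lemma}

\begin{proof}
The orthogonal projection $\Sigma\to P$ is a local diffeomorphism which does not decrease lengths. By completeness it is a covering, hence a diffeomorphism. The point $\pi(P)$ is the preimage of $0$, and it is smooth in $P$ by the implicit function theorem. Differentiating $\gen{\pi(P),e_j}=0$ gives \eqref{dpi}. Hence the projection of $d\pi(A)$ to $P$ has length at most $|A|$, and so $|d\pi(A)|\leq|A|$. Finally, $x$ is orthogonal to $T_x\Sigma$.
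\end{proof}

We use the following results. A \emph{quasicircle} is the image of a quasisymmetric map from the circle to $\Ein$, in the sense of \cite{LT}. The reader may take part (3) as the definition.

\begin{Theorem}[\cite{LTW,LT}]\label{LTThm}
Let $\Sigma$ be a complete maximal surface.
\begin{enumerate}
\item Its curvature satisfies $K\leq0$. Its boundary at infinity is a loop $\p\Sigma\subset\Ein$, and this loop determines $\Sigma$.
\item The group $\sG$ acts cocompactly on the space of pointed complete maximal surfaces, with the topology of smooth convergence on compact sets.
\item The following are equivalent: $\sup K<0$; $\Sigma$ is Gromov hyperbolic; there is a conformal bi-Lipschitz diffeomorphism $\iota:\HH^2\to\Sigma$; $\p\Sigma$ is a quasicircle. Every quasicircle bounds such a surface.
\item In the situation of (3), $\iota$ extends continuously to a homeomorphism $\p\HH^2\to\p\Sigma$, and any three distinct points of $\p\Sigma$ span a subspace of signature $(2,1)$.
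\end{enumerate}
\end{Theorem}

The inequality $K\leq0$ is due to Cheng. It implies that $f$ is $\sqrt2$-Lipschitz. The surfaces in (3) are called \emph{quasiperiodic}. A geodesic ray in such a surface is a quasi-geodesic of $\HH^2$, so it converges to a point of $\p\Sigma$. Distinct rays from one point diverge, so they have distinct endpoints.

By \cite{CTT}, a maximal representation $\rho:\pi_1(S)\to\sG$ of a closed surface group acts freely, properly and cocompactly on a complete maximal surface. This surface is Gromov hyperbolic, hence quasiperiodic.

\begin{Definition}\label{SpanDef}
Let $\Lambda$ be a quasicircle. Three distinct points of $\Lambda$ are the vertices of an ideal triangle in the hyperbolic plane contained in their span. Their \emph{center} is the tangent plane to this triangle at its barycenter. Let $\Cc(\Lambda)\subset X$ be the set of all centers. A map to $X$ \emph{spans} $\Lambda$ if its image lies in a bounded neighborhood of $\Cc(\Lambda)$.
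\end{Definition}

\subsection{Harmonic maps at bounded distance}
Let $\mathsf P_t$ be the heat semigroup of $\HH^2$. Following \cite{RS}, a coarsely Lipschitz map $F:\HH^2\to X$ is \emph{stable} if there is $t>0$ such that $\mathsf P_tu-u\geq1$ for all the functions $u=d(P,F(\cdot))$, $P\in X$.

\begin{Theorem}[Riestenberg and Smillie \cite{RS}]\label{RSThm}
Every stable map $\HH^2\to X$ is at bounded distance from exactly one harmonic map.
\end{Theorem}

We need a version with uniform constants. Let $\Av_{y,r}$ denote the average over the circle of radius $r$ about $y\in\HH^2$.

\begin{Definition}
A continuous map $F:\HH^2\to X$ is \emph{$C$-expanding} if
\[d(F(y),F(y'))\leq C(d(y,y')+1)\qquad\text{and}\qquad \Av_{y,r}(b\circ F)-b(F(y))\geq r/C-C\]
for all $y,y'\in\HH^2$, all $r>0$ and all Busemann functions $b$.
\end{Definition}

This condition is preserved by isometries of $\HH^2$ and $X$, and by locally uniform limits. A continuous map within distance $R$ of a $C$-expanding map is $(C+2R)$-expanding. The estimate in the next lemma follows the method of \cite{RS}.

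\begin{Lemma}\label{UniformLemma}
A $C$-expanding map $F$ is at bounded distance from exactly one harmonic map $h$. Both $\sup d(h,F)$ and $\sup|dh|$ are bounded in terms of $C$.
\end{Lemma}

\begin{proof}
Given $y$ and $P$, let $b$ be the Busemann function of a ray from $F(y)$ through $P$. Then $d(P,\cdot)\geq b-b(P)$, with equality at $F(y)$. Hence
\begin{equation}\label{DistGrowth}
\Av_{y,r}\,d(P,F)-d(P,F(y))\geq r/C-C.
\end{equation}
The heat kernel is radial, and its mean radius tends to infinity with $t$. So $F$ is stable, and Theorem \ref{RSThm} gives the existence and uniqueness of $h$.

Let $R=\sup d(h,F)$, and fix $r$ with $r/C-C=1$. The constants $C_j$ below depend only on $C$. Choose $y$ with $R_0:=d(h(y),F(y))\geq R-1$, and write $h_0=h(y)$ and $F_0=F(y)$. We have $\Delta\, d(h,F_0)^2\geq2|dh|^2$, and $d(h,F_0)\leq R+C_1$ on the ball $B(y,r+2)$. Green's formula on this ball gives
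\[\int_{B(y,r+1)}|dh|^2\leq C_2\left((R+C_1)^2-R_0^2\right)\leq C_3(R+1).\]
By the Bochner inequality $\Delta|dh|^2\geq-2|dh|^2$ and the mean value inequality, $|dh|\leq C_4\sqrt{R+1}$ on $B(y,r)$.

On the circle of radius $r$ about $y$, Reshetnyak's quadrilateral inequality in the CAT(0) space $X$ gives
\[d(h,F_0)^2+d(h_0,F)^2\leq d(h,F)^2+R_0^2+2\,d(h,h_0)\,d(F,F_0)\leq R^2+R_0^2+C_5\sqrt{R+1}.\]
The first term on the left has average at least $R_0^2$, by subharmonicity. The second has average at least $(R_0+1)^2$, by \eqref{DistGrowth}. Letting $R_0\to R$, we obtain $2R+1\leq C_5\sqrt{R+1}$, which bounds $R$. The same energy estimate, applied at an arbitrary point, now bounds $|dh|$.
\end{proof}

\section{Higgs bundles on the disc and minimal immersions}\label{HiggsSec}

\subsection{A gap for the Higgs field}
Let $h:\HH^2\to X$ be harmonic, and write the hyperbolic metric as $\lambda|dz|^2$. Thus $\Delta=4\lambda^{-1}\p_z\p_{\bar z}$ and $\p_z\p_{\bar z}\log\lambda=\lambda/2$. The trivial bundle with fiber $E\otimes\C$ splits as $L\oplus\bar L\oplus\Vv$, where $L$ is spanned by $\zeta=(e_1+ie_2)/\sqrt2$ and $\Vv=h^\perp\otimes\C$. We extend the product $u\cdot v$ to $\Vv$ complex bilinearly, and write $|v|^2=v\cdot\bar v$.

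Decompose the trivial connection as $\nabla+\Psi$, where $\nabla$ preserves the splitting. Then
\begin{equation}\label{HiggsField}
\Psi_z\zeta=\alpha,\qquad\Psi_z\bar\zeta=\beta,\qquad\Psi_zv=(v\cdot\alpha)\bar\zeta+(v\cdot\beta)\zeta\quad(v\in\Vv),
\end{equation}
where $\alpha$ and $\beta$ are sections of $L^{-1}\otimes\Vv$ and $L\otimes\Vv$. The operator $\Psi_{\bar z}$ is the conjugate of $\Psi_z$. Harmonicity says that $\alpha$ and $\beta$ are holomorphic. The Hopf differential is $2(\alpha\cdot\beta)\,dz^2$, so $h$ is weakly conformal exactly when $\alpha\cdot\beta=0$.

For $n=2$, in the notation $(V,\beta,\gamma)$ for $\sSp(4,\R)$-Higgs bundles used in \cite{Col}, $\alpha$ corresponds to $\gamma$ and $\alpha\cdot\alpha$ to a multiple of $\det\gamma$.

\begin{Definition}
Set
\[\kappa_h=\frac{2\,|\alpha\cdot\alpha|^2}{\lambda\,|\alpha|^2},\]
and $\kappa_h=0$ where $\alpha=0$.
\end{Definition}

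The value $\kappa_h(y)$ is a continuous function of the differential of $h$ at $y$. It is invariant under $\sG$ and under orientation preserving isometries of $\HH^2$.

\begin{Lemma}\label{BochnerLemma}
Wherever $\alpha\cdot\alpha\neq0$,
\begin{align}
\p_z\p_{\bar z}\log|\alpha\cdot\alpha|&=|\alpha|^2-|\beta|^2,\label{Bochner1}\\
\p_z\p_{\bar z}\log|\alpha|^2&\geq2|\alpha|^2-|\beta|^2-\frac{|\alpha\cdot\alpha|^2+|\alpha\cdot\beta|^2}{|\alpha|^2}.\label{Bochner2}
\end{align}
\end{Lemma}

\begin{proof}
By flatness, the curvature $\mathcal R=[\nabla_z,\nabla_{\bar z}]$ equals $-[\Psi_z,\Psi_{\bar z}]$. From \eqref{HiggsField},
\[\mathcal R\zeta=(|\alpha|^2-|\beta|^2)\zeta,\qquad \mathcal Rv\cdot\bar v=|v\cdot\alpha|^2+|v\cdot\beta|^2-|v\cdot\bar\alpha|^2-|v\cdot\bar\beta|^2.\]
A nonvanishing holomorphic section $\sigma$ of a Hermitian bundle satisfies $\p_z\p_{\bar z}\log|\sigma|^2\geq-(\mathcal R\sigma,\sigma)/|\sigma|^2$, with equality for line bundles. Applied to the section $\alpha\cdot\alpha$ of $L^{-2}$, this gives \eqref{Bochner1}. Applied to $\alpha$, it gives \eqref{Bochner2} after we discard the term $|\alpha\cdot\bar\beta|^2/|\alpha|^2\geq0$.
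\end{proof}

\begin{Proposition}\label{GapProp}
If $h:\HH^2\to X$ is harmonic and $\inf\kappa_h>0$, then $\kappa_h\geq1$.
\end{Proposition}

\begin{proof}
By Lemma \ref{BochnerLemma} and the inequality $|\alpha\cdot\beta|\leq|\alpha||\beta|$,
\[\p_z\p_{\bar z}\log\kappa_h\leq\frac{|\alpha\cdot\alpha|^2+|\alpha\cdot\beta|^2}{|\alpha|^2}-|\beta|^2-\frac\lambda2\leq\frac\lambda2(\kappa_h-1).\]
Thus $\Delta\log\kappa_h\leq2(\kappa_h-1)$. Since $\log\kappa_h$ is bounded below, the Omori--Yau maximum principle gives points at which $\kappa_h$ tends to its infimum and $\liminf\Delta\log\kappa_h\geq0$. Hence $\inf\kappa_h\geq1$.
\end{proof}

\subsection{Splitting and minimal immersions}
On a closed surface, the splitting in the next proposition follows from the uniqueness of harmonic metrics \cite{Col,CTT}. On the disc we use the maximum principle instead.

\begin{Proposition}\label{SplittingProp}
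Let $h:\HH^2\to X$ be harmonic, Lipschitz and weakly conformal, with $\kappa_h\geq1$. Then $h=f'\circ x$, where $x:\HH^2\to\Sigma'$ is a conformal diffeomorphism onto a quasiperiodic maximal surface with Gauss map $f'$.
\end{Proposition}

\begin{proof}
Let $u=\log(|\alpha|^2/|\alpha\cdot\alpha|)\geq0$. This function is bounded, because $e^{2u}=2|\alpha|^2/(\lambda\kappa_h)$. Since $\alpha\cdot\beta=0$, Lemma \ref{BochnerLemma} gives
\[\Delta u\geq2\kappa_h(e^{2u}-1)\geq2(e^{2u}-1).\]
By the Omori--Yau principle, $u=0$. So $\alpha$ is everywhere a complex multiple of a real unit vector $x\in h^\perp$. As $\HH^2$ is simply connected, we can choose $x:\HH^2\to\HH^{2,n}$ smoothly.

Since $\alpha$ is holomorphic, $\nabla_{\bar z}x$ is a multiple of $x$. It is also orthogonal to $x$, so it vanishes. As $x$ is real, $\nabla x=0$. Moreover $x\cdot\beta=0$. By \eqref{HiggsField},
\[\p_zx=(x\cdot\alpha)\,\bar\zeta.\]
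Thus $x$ is a conformal immersion with tangent plane $h$ and induced metric $2|\alpha|^2|dz|^2=\kappa_h\lambda|dz|^2$. This metric is bi-Lipschitz to the hyperbolic one. The $\Vv$-component of $\p_{\bar z}\p_zx$ is $(x\cdot\alpha)\bar\alpha$, which is a multiple of $x$. So the immersion is maximal, and we conclude by Lemma \ref{RetractionLemma} and Theorem \ref{LTThm}(3).
\end{proof}

We can now state the main theorem.

\begin{Theorem}\label{MainThm}
Let $\Lambda\subset\Ein$ be a quasicircle. Up to isometries of $\HH^2$, there is exactly one weakly conformal harmonic quasi-isometric embedding $h:\HH^2\to X$ which spans $\Lambda$. It is a bi-Lipschitz minimal embedding, namely the Gauss map of the complete maximal surface in $\HH^{2,n}$ bounded by $\Lambda$.
\end{Theorem}

Let $S=\Gamma\backslash\HH^2$ be a complete oriented hyperbolic surface. Its Teichm\"uller space $\Tt(S)$ consists of classes of quasiconformal homeomorphisms $w$ of $\HH^2$ for which $w\Gamma w^{-1}$ is Fuchsian. Two of them are equivalent if their boundary maps differ by postcomposition with an isometry.

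\begin{Corollary}\label{TeichCor}
Let $\rho:\Gamma\to\sG$ be a representation, and let $F:\HH^2\to X$ be a $\rho$-equivariant quasi-isometric embedding which spans a quasicircle. For each $[w]\in\Tt(S)$ there is a unique harmonic map $h_w$ at bounded distance from $F\circ w^{-1}$, and $h_w\circ w$ is $\rho$-equivariant. There is exactly one class $[w]\in\Tt(S)$ for which $h_w$ is a branched minimal immersion.
\end{Corollary}

Suppose that $S$ is closed and $\rho$ is maximal. Then we may take for $F$ the Gauss map of the invariant maximal surface, composed with an equivariant diffeomorphism. By compactness, the maps $h_w$ are the usual equivariant harmonic maps. Thus the corollary contains the uniqueness theorem of \cite{Col}. Both statements are proved in Section \ref{ProofSec}.

\section{The calibration}\label{CalibSec}

In this section $\Sigma$ is any complete maximal surface, with area form $dA$. Recall that a \emph{calibration} is a closed form whose value on each oriented unit plane is at most $1$. The planes on which it equals $1$ are \emph{calibrated} \cite{HL}. Define
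\[\Omega=2\,\pi^*dA-\omega,\qquad\delta(P)=d\big(P,f(\pi(P))\big).\]
Both are invariant under the stabilizer of $\Sigma$ in $\sG$. The fiber $\pi^{-1}(x)$ is the set of positive planes in $x^\perp$. It is a totally geodesic complex submanifold of $X$, and it contains $f(x)$.

\begin{Proposition}\label{CalibProp}
The form $\Omega$ is a calibration, and the tangent planes of $f(\Sigma)$ are calibrated. For every oriented unit plane $\Pi$,
\begin{equation}\label{Pointwise}
1-\Omega(\Pi)\geq\delta^2\,\max\{\pi^*dA(\Pi),0\}.
\end{equation}
At a point outside $f(\Sigma)$, a calibrated plane is a complex line tangent to the fiber of $\pi$, with its orientation reversed.
\end{Proposition}

\begin{proof}
Clearly $\Omega$ is closed. Fix $P$ and let $x=\pi(P)$. We have an orthogonal splitting into complex subspaces
\[T_PX=\operatorname{Hom}(P,\R x)\oplus\operatorname{Hom}(P,P^\perp\cap x^\perp),\]
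whose second summand is tangent to the fiber. Write $\omega=\omega_1+\omega_2$ accordingly.

Let $\Jj$ be the determinant of the projection $T_x\Sigma\to P$. By \eqref{SVD},
\[\Jj=\cosh t_1\cosh t_2\geq1+\delta^2/2,\]
and $\Jj=1$ on $f(\Sigma)$. By \eqref{dpi}, $\Jj\,\pi^*dA=\omega_1$. Therefore
\begin{equation}\label{ConvexComb}
\Omega=\frac1\Jj\,(\omega_1-\omega_2)+\Big(1-\frac1\Jj\Big)(-\omega_1-\omega_2).
\end{equation}
The forms $\omega_1-\omega_2$ and $-\omega_1-\omega_2$ are the K\"ahler forms of the orthogonal complex structures $I_+=(i,-i)$ and $I_-=(-i,-i)$ on $T_PX$. By Wirtinger's inequality, $\Omega(\Pi)\leq1$.

If $\Jj>1$, equality forces $\Pi$ to be an oriented complex line for both $I_+$ and $I_-$. These structures agree only on the second summand, which proves the last assertion. If $\Jj=1$, every $I_+$-complex line is calibrated, and \eqref{GaussDiff} says that $df$ is $I_+$-linear.

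Finally, $\Omega=(\omega_1-\omega_2)-2(\Jj-1)\pi^*dA$. Hence $1-\Omega(\Pi)\geq2(\Jj-1)\,\pi^*dA(\Pi)$. Together with $\Omega(\Pi)\leq1$, this gives \eqref{Pointwise}.
\end{proof}

In particular $f$ is a minimal immersion. Being conformal, it is harmonic. Although there are calibrated planes at every point of $X$, a calibrated cycle cannot leave $f(\Sigma)$.

\begin{Lemma}\label{SupportLemma}
Let $T$ be a compactly supported real normal $2$-current in $X$ whose boundary is supported in $f(\Sigma)$. If $T(\Omega)$ equals the mass of $T$, then $T$ is supported in $f(\Sigma)$. The same holds in the quotient of $X$ by a group which preserves $\Sigma$ and acts freely and properly.
\end{Lemma}

\begin{proof}
Write $T=\vec T\,\|T\|$. Almost everywhere $\vec T$ is a convex combination of oriented unit planes, and by hypothesis these planes are calibrated.

The function $\Phi=\delta^4$ is smooth and vanishes to fourth order on $f(\Sigma)$. So $d^c\Phi$ and $dd^c\Phi$ vanish at the points of $f(\Sigma)$, and
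\[T(dd^c\Phi)=\p T(d^c\Phi)=0.\]
On the fiber $\pi^{-1}(x)$ we have $\Phi=d(\cdot,f(x))^4$. Away from $f(x)$ this function has positive definite Hessian, so it is strictly plurisubharmonic. By Proposition \ref{CalibProp}, $dd^c\Phi$ is negative on every calibrated plane outside $f(\Sigma)$. Hence $T$ has no mass there.
\end{proof}

Let $\rho$ be a maximal representation of a closed surface group, and let $\Sigma$ be its maximal surface. Since $\pi$ is equivariant, $\rho$ acts freely and properly on $X$. The maps $f$ and $\pi$ descend to inverse homotopy equivalences between $\Sigma_\rho=\rho(\pi_1(S))\backslash\Sigma$ and $M_\rho$. The minimal surface of $\rho$ is $S_\rho=f(\Sigma_\rho)$, and it generates $H_2(M_\rho,\R)$.

\begin{Theorem}\label{MassThm}
The Gauss image $f(\Sigma)\subset X$ of every complete maximal surface $\Sigma\subset\HH^{2,n}$ is calibrated. Moreover:
\begin{enumerate}
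\item For each smooth compact domain $D\subset\Sigma$, the surface $f(D)$ is the unique compactly supported real current of least mass with its boundary.
\item Let $\rho:\pi_1(S)\to\sG$ be a maximal representation of a closed surface group. For every $k\in\R$, the current $kS_\rho$ is the unique compactly supported real cycle of least mass in its homology class in $M_\rho$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The first assertion is Proposition \ref{CalibProp}. Let $T_0$ be $f(D)$ or $kS_\rho$. After reversing orientations we may assume $k\geq0$. A competitor $T$ is homologous to $T_0$, so
\[\operatorname{Mass}(T)\geq T(\Omega)=T_0(\Omega)=\operatorname{Mass}(T_0).\]
If equality holds, Lemma \ref{SupportLemma} shows that the normal cycle $T-T_0$ is supported in $f(\Sigma)$, respectively in $S_\rho$. By the constancy theorem \cite[4.1.31]{Fed}, it is a constant multiple of that surface. The constant is zero: in case (1) the cycle has compact support, and in case (2) it is null-homologous.
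\end{proof}

\begin{Corollary}\label{EnergyCor}
Let $S'$ be a closed Riemann surface of any genus. Let $h:S'\to M_\rho$ be a smooth map such that $\pi\circ h:S'\to\Sigma_\rho$ has degree $k\geq1$. Then
\[\frac12\int_{S'}|dh|^2\ \geq\ \Area(h)\ \geq\ k\,\Area(S_\rho)+\int_{S'}\operatorname{dist}(h,S_\rho)^2\,\big((\pi\circ h)^*dA\big)_+ ,\]
where the subscript denotes the positive part. The energy equals $k\Area(S_\rho)$ if and only if $h=f\circ\phi$ for a holomorphic branched covering $\phi:S'\to\Sigma_\rho$.
\end{Corollary}

\begin{proof}
Integrate \eqref{Pointwise}, and use $\int h^*\Omega=k\Area(S_\rho)$ and $\delta\geq\operatorname{dist}(\cdot,S_\rho)$.

Suppose that the energy equals $k\Area(S_\rho)$. Then $h$ is weakly conformal. It minimizes energy in its homotopy class, so it is harmonic. Hence it is an immersion away from a finite set, and its tangent planes are calibrated. As in Lemma \ref{SupportLemma}, the identity $\int h^*dd^c\Phi=0$ shows that $h(S')\subset S_\rho$. Thus $\phi=\pi\circ h$ is weakly conformal and orientation preserving, that is, holomorphic. The converse is clear.
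\end{proof}

\section{Photons along a maximal surface}\label{PhotonSec}

From now on $\Sigma$ is quasiperiodic, with boundary $\Lambda$. Set $c=1-\sup\sqrt s>0$. By Theorem \ref{LTThm}(2), any sequence of pointed surfaces $(\Sigma,x_k)$ has a subsequence which converges after translation by elements of $\sG$. We call the result a \emph{limit} of $\Sigma$. A limit satisfies the same bound on $s$, so it is quasiperiodic.

\subsection{A monotonicity formula}
Let $x(t)$, $t\geq0$, be a unit speed geodesic ray in $\Sigma$ with endpoint $\eta\in\Lambda$. Let $(e_1,e_2)$ be the parallel frame with $e_1=\dot x$. For a photon $Y$, put
\[H(t)=H_Y(f(x(t)))=Y(e_1,e_2),\qquad\varphi(t)=Y(x,e_2).\]
Since $\dot e_2=B_{12}$, we have $\dot\varphi=H+Y(x,B_{12})$. By \eqref{PhotonBound},
\begin{equation}\label{Monotone}
\dot\varphi\geq cH,\qquad|\varphi|\leq H,\qquad|\dot H|\leq2H.
\end{equation}
In particular $\varphi$ is increasing.

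\begin{Lemma}\label{GrowthLemma}
If $\varphi(T)\geq0$, then $\log(H(t)/H(0))\geq ct-C_T$ for all $t\geq0$, where $C_T\geq0$ depends only on $c$ and $T$.
\end{Lemma}

\begin{proof}
On $[0,T+1]$ we have $H\geq e^{-2(T+1)}H(0)$. Hence $\varphi(T+1)\geq ce^{-2(T+1)}H(0)$. For $t\geq T+1$, use $\dot\varphi\geq c\varphi$ and $H\geq\varphi$.
\end{proof}

\begin{Lemma}\label{DecayLemma}
The following are equivalent:
\[\text{\rm(a) }\ \eta\subset Y;\qquad\text{\rm(b) }\ \varphi\leq0\text{ on }[0,\infty);\qquad\text{\rm(c) }\ H(t)\to0\text{ as }t\to\infty.\]
\end{Lemma}

\begin{proof}
Assume (a). Fix $P\in X$ and write $x(t)=r\,u_1^t+\sqrt{1+r^2}\,m_1^t$, with unit vectors $u_1^t\in P$ and $m_1^t\in P^\perp$. As $t\to\infty$ we have $r\to\infty$, and $u_1^t+m_1^t$ converges to a vector $u_1+m_1$ which spans $\eta$. Complete $u_1^t$ and $u_1$ to oriented orthonormal bases of $P$. Up to scale, $Y=(u_1+m_1)\wedge(u_2+m_2)$, where $m_2$ is a unit vector orthogonal to $m_1$.

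Since $\dim P^\perp\geq3$, we can choose orthonormal vectors $m_1^t,m_2^t,m_3^t$ with $m_2^t\to m_2$. Then
\[Y^t=\Big(u_1^t+\frac{r\,m_1^t+m_3^t}{\sqrt{1+r^2}}\Big)\wedge(u_2^t+m_2^t)\]
is a photon orthogonal to $x(t)$, and $Y^t\to Y$. The function $\varphi$ of $Y^t$ vanishes at time $t$, so it is nonpositive on $[0,t]$. Letting $t\to\infty$ gives (b).

Assume (b). By \eqref{Monotone}, $H$ is integrable and $\log H$ is Lipschitz. This gives (c).

Assume (c). We write $\eta$ also for a vector spanning this line. Let $Y'=\eta\wedge\xi$ be any photon containing $\eta$. By \eqref{PhotonForm} and \eqref{PhotonBound},
\[|Y(\eta,\xi)|\leq4\,H_Y(P)\,H_{Y'}(P)\qquad\text{for all }P\in X.\]
Along the ray both factors tend to zero, the second because (a) implies (c). So $Y(\eta,\xi)=0$. The null vectors of $\eta^\perp$ span it, and hence $Y(\eta,\cdot)$ vanishes on $\eta^\perp$. If $Y=\xi_1\wedge\xi_2$, this says that $\gen{\xi_1,\eta}\xi_2-\gen{\xi_2,\eta}\xi_1$ is a multiple of $\eta$. If this vector is nonzero, then $\eta\in Y$. If it is zero, then $\eta$ is orthogonal to $Y$, and again $\eta\in Y$ because $Y$ is a maximal isotropic subspace.
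\end{proof}

The photons through a point of $\Ein$ have only that point in common. So Lemma \ref{DecayLemma} recovers the endpoint of a ray from the coarse behavior of its Gauss image. We draw two consequences.

\begin{Lemma}\label{CenterLemma}
The sets $f(\Sigma)$ and $\Cc(\Lambda)$ are at finite Hausdorff distance.
\end{Lemma}

\begin{proof}
We first show that endpoints are continuous under passage to a limit of $\Sigma$. Suppose that a sequence of rays converges to a ray with endpoint $\eta$, and that their endpoints $\eta_k$ converge to $\eta'$. Each photon through $\eta'$ is a limit of photons through $\eta_k$. It therefore satisfies condition (b) on the limit ray, and so contains $\eta$. Hence $\eta'=\eta$.

Consider a point $x\in\Sigma$ and three rays from $x$ at mutual angles $2\pi/3$. In any limit of such configurations the three endpoints are distinct, so they have a center. By compactness and continuity, the distance from $f(x)$ to the center of the three endpoints is uniformly bounded.

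Every $x$ occurs in such a configuration. So does every triple of distinct points of $\Lambda$: the sum of the three corresponding Busemann functions of $\Sigma$ is proper and bounded below, since $\sup K<0$, and we take $x$ to be a point where it is minimal.
\end{proof}

If $P$ is within distance $R$ of $f(\Sigma)$, then $d(P,f(\pi(P)))\leq3R$ by the Lipschitz bounds on $f$ and $\pi$. Thus a quasi-isometric embedding $h$ which spans $\Lambda$ is at bounded distance from $f\circ\pi\circ h$, and $\pi\circ h$ is a quasi-isometric embedding into $\Sigma$.

\begin{Lemma}\label{SameSurfaceLemma}
Let $\Sigma'$ be a quasiperiodic maximal surface whose Gauss map $f'$ spans $\Lambda$. Then $\Sigma'=\Sigma$.
\end{Lemma}

\begin{proof}
By Lemma \ref{RetractionLemma}, $f'$ is a bi-Lipschitz embedding. So $\pi\circ f'$ maps a geodesic ray of $\Sigma'$, with endpoint $\eta'$, to a quasi-geodesic ray of $\Sigma$. The latter stays within bounded distance of a geodesic ray, with endpoint $\eta\in\Lambda$. Since $\log H_Y$ is Lipschitz, $H_Y$ tends to zero along the Gauss image of one ray exactly when it does along the other. By Lemma \ref{DecayLemma}, $\eta'=\eta$. Thus the loop $\p\Sigma'$ is contained in the loop $\Lambda$, so they are equal. Now apply Theorem \ref{LTThm}(1).
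\end{proof}

\subsection{Expansion of the Gauss map}
Fix $x\in\Sigma$, a null vector $\xi\neq0$ and $T>0$. Call a unit vector at $x$ \emph{exceptional} if $\varphi(T)<0$ along its ray for some photon containing $\xi$.

\begin{Lemma}\label{TwoArcsLemma}
For each $\epsilon>0$ there is $T$ such that, for all $x$ and $\xi$, the exceptional vectors lie in the union of two arcs of length $2\epsilon$.
\end{Lemma}

\begin{proof}
Suppose not. Then there are $T_k\to\infty$, points $x_k$ and null vectors $\xi_k$ which admit three exceptional vectors at mutual angles at least $\epsilon$. Pass to a limit of $\Sigma$, and use the compactness of $\Ein$ and of the space of photons. We obtain three distinct rays from one point, and three photons $Y_1,Y_2,Y_3$ containing a common null vector $\xi\neq0$. Since $\varphi$ is increasing, $Y_j$ satisfies condition (b) of Lemma \ref{DecayLemma} along the $j$th ray. So $Y_j$ contains the endpoint $\eta_j$ of that ray, and $\xi$ is orthogonal to $\eta_1,\eta_2,\eta_3$. These three points span a subspace of signature $(2,1)$, whose orthogonal complement is negative definite. This is a contradiction.
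\end{proof}

\begin{Proposition}\label{ExpansionProp}
For each $\ell\geq1$ there is $C$ such that $f\circ m$ is $C$-expanding for every continuous map $m:\HH^2\to\Sigma$ satisfying
\[d(y,y')/\ell-\ell\leq d(m(y),m(y'))\leq\ell\,d(y,y')+\ell.\]
\end{Proposition}

\begin{proof}
The coarse Lipschitz bound is clear. Choose $\theta\in(0,1)$ with
\[c':=(1-\theta)\frac{c}{\sqrt2\,\ell}-\sqrt2\,\theta\ell>0.\]

Let $y',y''$ lie on the circle of radius $r$ about $y$, and suppose that $m(y')$ and $m(y'')$ subtend an angle at most $2\epsilon$ at $m(y)$. Since $K\geq-1$, their Gromov product at $m(y)$ is at least $\min\{r/\ell-\ell,\log(1/\epsilon)\}$ minus a universal constant. A quasi-isometric embedding between Gromov hyperbolic geodesic spaces changes Gromov products by bounded multiplicative and additive amounts. Hence there are $\epsilon$ and $r_0$, depending only on $\ell$, $c$ and $\theta$, such that $y'$ and $y''$ subtend an angle at most $\theta$ at $y$ whenever $r\geq r_0$. Let $T$ be given by Lemma \ref{TwoArcsLemma} for this $\epsilon$.

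Let $b$ be a Busemann function, let $\xi$ be given by Lemma \ref{BusemannLemma}, and let $r\geq r_0$. The points $y'$ of the circle for which the direction from $m(y)$ to $m(y')$ is exceptional form a set of normalized measure at most $\theta$. At these points we use the Lipschitz bound
\[b(f(m(y')))-b(f(m(y)))\geq-\sqrt2(\ell r+\ell).\]
At all other points, Lemmas \ref{BusemannLemma} and \ref{GrowthLemma} give
\[b(f(m(y')))-b(f(m(y)))\geq\frac c{\sqrt2}\Big(\frac r\ell-\ell\Big)-C_T.\]
So the average is at least $c'r$ minus a constant independent of $m$, $y$ and $b$. For $r\leq r_0$ the Lipschitz bound suffices.
\end{proof}

\section{Deformations of harmonic discs and the proof of Theorem \ref{MainThm}}\label{ProofSec}

Let $\iota:\HH^2\to\Sigma$ be an orientation preserving uniformization. We use some standard facts about the hyperbolic plane.
\begin{itemize}
\item A quasiconformal homeomorphism of $\HH^2$ is a quasi-isometry, with constants which depend only on its dilatation.
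\item A quasi-isometric embedding of $\HH^2$ into itself is coarsely onto, and is determined up to bounded distance by its boundary homeomorphism.
\item If this boundary homeomorphism preserves orientation, it has a quasiconformal extension. The extension can be chosen equivariantly \cite{DE}.
\end{itemize}

The next theorem replaces the degree computation. It does not assume that $h$ is conformal.

\begin{Theorem}\label{NondegThm}
Let $h:\HH^2\to X$ be a harmonic quasi-isometric embedding which spans $\Lambda$. Then $h$ is Lipschitz and, after precomposing $h$ with a reflection if necessary, $\kappa_h\geq1$.
\end{Theorem}

\begin{proof}
After a reflection we may assume that the quasi-isometric embedding $\iota^{-1}\circ\pi\circ h$ preserves the orientation of the boundary. It is then at bounded distance from $w^{-1}$ for some quasiconformal homeomorphism $w$ of $\HH^2$. Let $\mu$ be the Beltrami coefficient of $w$. For $t\in[0,1]$, choose a quasiconformal homeomorphism $w_t$ of $\HH^2$ with Beltrami coefficient $t\mu$, such that $w_0=\mathrm{id}$ and $w_1=w$. Set
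\[F_t=f\circ\iota\circ w_t^{-1}.\]

By Proposition \ref{ExpansionProp}, the maps $F_t$ are $C$-expanding for a single constant $C$. By Lemma \ref{UniformLemma} there are harmonic maps $h_t$ and a constant $R$ with
\[d(h_t,F_t)\leq R,\qquad|dh_t|\leq R\qquad(0\leq t\leq1).\]
By uniqueness, $h_0=f\circ\iota$ and $h_1=h$. By \eqref{GaussDiff}, $\kappa_{h_0}$ is the ratio of the metric of $\Sigma$ to the hyperbolic metric. It has a positive lower bound, so $\kappa_{h_0}\geq1$ by Proposition \ref{GapProp}.

We claim that there is $\epsilon>0$ with the following property: if $\kappa_{h_t}\geq1$ and $|t'-t|<\epsilon$, then $\kappa_{h_{t'}}\geq1/2$. Proposition \ref{GapProp} improves this to $\kappa_{h_{t'}}\geq1$, so the claim proves the theorem in finitely many steps.

Suppose that the claim fails. Then there are $t_k,t_k'\in[0,1]$ and $y_k\in\HH^2$ with
\[t_k'-t_k\to0,\qquad\kappa_{h_{t_k}}\geq1,\qquad\kappa_{h_{t_k'}}(y_k)<1/2.\]
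Let $q_k=w_{t_k}\circ w_{t_k'}^{-1}$. Then $F_{t_k'}=F_{t_k}\circ q_k$, and the dilatation of $q_k$ tends to $1$.

Fix $o\in\HH^2$. Choose orientation preserving isometries $a_k$ and $a_k'$ with $a_k'(o)=y_k$ and $a_k(o)=q_k(y_k)$. The maps $a_k^{-1}q_ka_k'$ fix $o$, so a subsequence converges locally uniformly to a rotation. After adjusting $a_k$, we may assume that this rotation is the identity.

Choose $g_k\in\sG$ which take $h_{t_k'}(y_k)$ to a fixed point of $X$. By the gradient bound and elliptic regularity, along a subsequence
\[g_k\circ h_{t_k}\circ a_k\to h_\infty,\qquad g_k\circ h_{t_k'}\circ a_k'\to h_\infty'\]
in $C^1$ on compact sets. Both limits are harmonic and $(C+2R)$-expanding, and $d(h_\infty,h_\infty')\leq2R$. By the uniqueness in Lemma \ref{UniformLemma}, $h_\infty=h_\infty'$. But $\kappa_{h_\infty}(o)\geq1$ and $\kappa_{h_\infty'}(o)\leq1/2$. This contradiction proves the claim.
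\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $\Sigma$ be the maximal surface bounded by $\Lambda$. The map $f\circ\iota$ is a conformal minimal immersion by \eqref{GaussDiff} and Proposition \ref{CalibProp}. It is a bi-Lipschitz embedding by Lemma \ref{RetractionLemma} and Theorem \ref{LTThm}, and it spans $\Lambda$ by Lemma \ref{CenterLemma}.

Now let $h$ be any weakly conformal harmonic quasi-isometric embedding which spans $\Lambda$. By Theorem \ref{NondegThm}, $h$ is Lipschitz and we may assume that $\kappa_h\geq1$. By Proposition \ref{SplittingProp}, $h=f'\circ x$ for a conformal diffeomorphism $x$ onto a quasiperiodic maximal surface $\Sigma'$. By Lemma \ref{SameSurfaceLemma}, $\Sigma'=\Sigma$. Then $a=\iota^{-1}\circ x$ is a conformal automorphism of $\HH^2$, hence an isometry, and $h=f\circ\iota\circ a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{TeichCor}]
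Let $\Sigma$ be the maximal surface bounded by the quasicircle which $F$ spans. Put $m=\iota^{-1}\circ\pi\circ F$. Here we precompose $\iota$ with a reflection if necessary, so that the boundary map $\p m$ preserves orientation.

The invariant set $F(\HH^2)$ is at finite Hausdorff distance from $f(\Sigma)$. By Lemmas \ref{CenterLemma} and \ref{SameSurfaceLemma}, $\rho(\Gamma)$ preserves $\Sigma$. So $\p m$ conjugates $\Gamma$ to a Fuchsian group, and its equivariant quasiconformal extension $w_\rho$ defines a point of $\Tt(S)$.

For any $[w]\in\Tt(S)$, the map $F\circ w^{-1}$ is at bounded distance from $f\circ\iota\circ w_\rho\circ w^{-1}$. Proposition \ref{ExpansionProp} and Lemma \ref{UniformLemma} give the existence and uniqueness of $h_w$, and uniqueness gives equivariance. For $w=w_\rho$ we have $h_w=f\circ\iota$, which is minimal.

Conversely, suppose that $h_w$ is weakly conformal. By Theorem \ref{MainThm}, $h_w=f\circ\iota\circ a$ for an isometry $a$. Then $a$ is at bounded distance from $w_\rho\circ w^{-1}$. Hence $w_\rho$ and $a\circ w$ have the same boundary map, that is, $[w]=[w_\rho]$.
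\end{proof}

\end{document}
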